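# A short proof that minimal S-adic subshifts of finite alphabet rank have virtually ℤ automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinoza and Maass proved that a minimal subshift generated by an everywhere growing directive sequence of finite alphabet rank $K$ has virtually $\mathbb Z$ automorphism group. Their proof bounds the number of asymptotic classes by $122K^7$ through a long analysis of overlaps between words. We replace that analysis by one count of edges minus vertices in a finite graph. The proof is self-contained and improves the bound to $K(K-1)$.

## 1. Introduction

### Definitions and statement

All alphabets are finite and nonempty. A *subshift* is a closed subset $X\subseteq A^{\mathbb Z}$ with $TX=X$, where $(Tx)_i=x_{i+1}$. It is *minimal* if every orbit is dense. The group $\operatorname{Aut}(X)$ consists of the homeomorphisms of $X$ that commute with $T$. As in [EM], it is called *virtually $\mathbb Z$* if $\operatorname{Aut}(X)/\langle T\rangle$ is finite.

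A *directive sequence* is a sequence of morphisms $\tau_n\colon A_{n+1}^+\to A_n^+$, $n\ge0$. For $n\ge1$ put
$$W_n=\{\tau_0\tau_1\cdots\tau_{n-1}(a): a\in A_n\}.$$
The sequence is *everywhere growing* if $\min_{w\in W_n}|w|\to\infty$. Its *alphabet rank* is $\liminf_n\#A_n$. It generates the *S-adic subshift* of all $x\in A_0^{\mathbb Z}$ such that each finite subword of $x$ occurs in a word of $\bigcup_nW_n$.

Two points $x,y$ are *asymptotic* if $x_i=y_i$ for all sufficiently negative $i$. Equivalently, $\operatorname{dist}(T^{-n}x,T^{-n}y)\to0$ as $n\to\infty$. Write $x\sim y$ if $x$ is asymptotic to $T^ky$ for some $k\in\mathbb Z$. This is an equivalence relation, and an *asymptotic class* is a $\sim$-class that is not a single orbit.

A *fork* is a pair of points $(x,x')$ with
$$x_{(-\infty,0)}=x'_{(-\infty,0)}\qquad\text{and}\qquad x_0\ne x'_0.$$
Its *past* is the left-infinite word $x_{(-\infty,0)}$.

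**Theorem.** *Let $X$ be generated by an everywhere growing directive sequence of finite alphabet rank $K$.*

1. *The forks in $X$ have at most $K(K-1)$ different pasts, and $X$ has at most $K(K-1)$ asymptotic classes.*
2. *If $X$ is minimal, then $\operatorname{Aut}(X)$ is virtually $\mathbb Z$. More precisely, $\operatorname{Aut}(X)/\langle T\rangle$ has at most $K(K-1)$ elements if $X$ is infinite, and is trivial if $X$ is finite.*

### Previous results

Cyr and Kra [CK] and Donoso, Durand, Maass and Petite [DDMP16] proved that minimal subshifts of non-superlinear complexity have virtually $\mathbb Z$ automorphism group. Barge, Diamond and Holton [BDH] gave a quadratic bound on the number of asymptotic orbits of a primitive aperiodic substitution. In [DDMP21] it is shown that a minimal subshift of topological rank two has a single asymptotic class and no automorphisms other than powers of the shift.

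The general result is due to Espinoza and Maass [EM, Theorems 1.1 and 1.3], who obtain $122K^7$ in part 1 and state the bound $(122K^7)!$ in part 2. Theirs is the only proof of the general case that I know of, and the later paper [E] quotes its bound on asymptotic pairs without reproving it. That proof introduces double interpretations of words, reduces them to "simple" ones, and sorts these by six parameters. It then bounds the irreducible families of each type through several nested case analyses and repeated use of the Fine–Wilf theorem.

### What is new

The new ingredient is the three-step proof of the Lemma in Section 2. It replaces all the combinatorics of [EM], namely Sections 3 and 5 and the proof of Theorem 1.2 there. It uses no periodicity lemma, defect theorem or recognizability theorem. It also lowers $122K^7$ to $K(K-1)$, which is optimal for the number of pasts (Section 4).

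Some of the ideas are borrowed. Counting branch points by edges minus vertices is standard for Rauzy graphs (see [C]). The gluing below is in the spirit of Stallings foldings [S]. The passage from asymptotic classes to automorphisms comes from [DDMP16], and the plan of bounding forks one level $W_n$ at a time comes from [EM]. Everything needed for the Theorem is proved here.

## 2. The counting lemma

Let $W\subseteq A^+$ be finite and nonempty. A *parsing* is a pair $\xi=(x,C)$, where $x\in A^{\mathbb Z}$ and $C\subseteq\mathbb Z$ is a set of *cuts*, unbounded in both directions, such that $x_{[c,c')}\in W$ for all consecutive cuts $c<c'$. Let $X_W$ be the set of points that have at least one parsing. It is a subshift: it is shift invariant, and it is a union of finitely many shifts of the image of the compact space $W^{\mathbb Z}$ under concatenation.

**Lemma.** *Let $W$ consist of $K$ words, each of length at least $m\ge1$. Let $s\le K$ be the number of distinct suffixes of length $m$ of these words. Then*
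$$\#\{x_{[-m,0)}:(x,x')\text{ is a fork in }X_W\}\le s(K-1).$$

Taking $m=\min_{w\in W}|w|$ gives [EM, Theorem 1.2] with $K(K-1)$ in place of $122K^7$.

**Proof.**

*Step 1: a finite graph.* The *state* of a parsing $\xi=(x,C)$ at position $i$ is the pair of words
$$q_i(\xi)=\big(x_{[i-m,i)},\ x_{[i,c)}\big),\qquad\text{where $c$ is the first cut with $c\ge i$}.$$
Call the first word the *memory* and the second the *remainder*. The remainder is empty exactly when $i$ is a cut.

The pair $e_i(\xi)=(q_i(\xi),q_{i+1}(\xi))$ is an *edge*, with source $q_i(\xi)$ and target $q_{i+1}(\xi)$. Its *label* is $x_i$, the last letter of the memory of its target. Let $Q$ and $E$ be the sets of all states and all edges of all parsings. They are finite, and every state is the source of some edge.

A state with nonempty remainder has exactly one outgoing edge: the first letter of the remainder moves to the end of the memory, and the oldest letter of the memory is dropped.

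If the remainder is empty, then the memory is a suffix of a word of $W$, since these words have length at least $m$. So there are at most $s$ such states. Each has at most $K$ outgoing edges, because the edge is determined by the word of $W$ that comes next. Hence
$$\#E-\#Q=\sum_{q\in Q}(\operatorname{outdeg}q-1)\le s(K-1).\tag{1}$$

*Step 2: gluing.* Call two edges *twins* if they can be written as $e_i(\xi)$ and $e_i(\xi')$, where $\xi=(x,C)$ and $\xi'=(x',C')$ are parsings with $x_{(-\infty,i]}=x'_{(-\infty,i]}$. The cuts $C$ and $C'$ need not be related in any way.

Start with the partitions of $E$ and $Q$ into singletons, and go through the finitely many pairs of twins in any order. For each pair, merge the classes of the two edges, and merge the classes of their two targets. Let $\overline E$ and $\overline Q$ be the final sets of classes.

After every step, edges in the same class have targets in the same class. So if a step merges two distinct classes of states, it also merges two distinct classes of edges. Thus the number of edge classes minus the number of state classes never increases, and
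$$\#\overline E-\#\overline Q\le\#E-\#Q.\tag{2}$$

Twins have the same label, and their targets have the same memory. Therefore each class in $\overline E$ has a well-defined label, and each class in $\overline Q$ has a well-defined memory. Moreover, for all parsings $\xi,\xi'$ of points $x,x'$,
$$x_{(-\infty,i)}=x'_{(-\infty,i)}\quad\Longrightarrow\quad q_i(\xi)\text{ and }q_i(\xi')\text{ lie in the same class},\tag{3}$$
because these states are the targets of the twins $e_{i-1}(\xi)$ and $e_{i-1}(\xi')$.

*Step 3: counting branch points.* By (3), the *sources* of two twins also lie in the same class. Taking sources therefore gives a well-defined map $\overline E\to\overline Q$. It is onto, since every state has an outgoing edge. Call a class in $\overline Q$ *branching* if it has at least two preimages. By surjectivity, (2) and (1), the number of branching classes is at most
$$\#\overline E-\#\overline Q\le s(K-1).$$

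Now let $(x,x')$ be a fork in $X_W$, and choose parsings $\xi,\xi'$ of $x,x'$. The edges $e_0(\xi)$ and $e_0(\xi')$ have different labels $x_0\ne x'_0$, so they lie in different classes. By (3), their sources lie in the same class. That class is therefore branching, and its memory is $x_{[-m,0)}$. Each class has only one memory, so there are at most $s(K-1)$ such words. ∎

## 3. Proof of the Theorem

### Part 1

We first check that $X\subseteq X_{W_n}$ for every $n\ge1$. Let $x\in X$. For large $k$, the word $x_{[-k,k]}$ is longer than every word of $W_1\cup\dots\cup W_n$, so it occurs in some $w\in W_N$ with $N>n$. This $w$ is a concatenation of words of $W_n$. Hence a shift of $\cdots www\cdots$ belongs to $X_{W_n}$ and agrees with $x$ on $[-k,k]$. Since $X_{W_n}$ is closed, $x\in X_{W_n}$.

Take $r$ forks in $X$ with pairwise different pasts. Choose $m\ge1$ such that these pasts have pairwise different suffixes of length $m$. By hypothesis, there is an $n$ such that $\#W_n\le K$ and all words of $W_n$ have length at least $m$. The Lemma applied to $W_n$ gives $r\le K(K-1)$.

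Let $\mathcal C$ be the set of $\sim$-classes that contain two distinct asymptotic points. Every asymptotic class belongs to $\mathcal C$. Two distinct asymptotic points become a fork when their first disagreement is shifted to position $0$, so every class in $\mathcal C$ contains a fork. Forks with the same past lie in the same class. Hence
$$\#\mathcal C\le K(K-1).$$

### Part 2

If $X$ is finite and minimal, it is a single periodic orbit, and every automorphism is a power of $T$. So let $X$ be infinite and minimal. We follow [DDMP16].

*The set $\mathcal C$ is nonempty.* For each $n\ge1$, some two points of $X$ agree on $[-n,0)$ and differ at $0$. Otherwise any $n$ consecutive letters would determine all later ones, so $X$ would have at most $(\#A_0)^n$ words of each length and would be finite. By compactness, a subsequence of these pairs converges, and its limit is a fork.

*The group $\operatorname{Aut}(X)/\langle T\rangle$ acts freely on $\mathcal C$.* Automorphisms are uniformly continuous and commute with $T$, so they send distinct asymptotic points to distinct asymptotic points. They therefore permute $\mathcal C$, and $T$ acts trivially.

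Suppose that $\varphi\in\operatorname{Aut}(X)$ fixes the class of a point $x$. Then, for some $k$, the automorphism $\psi=T^k\varphi$ sends $x$ to a point asymptotic to $x$. Choose $n_j\to\infty$ such that $T^{-n_j}x$ converges to a point $y$. Then
$$\psi(y)=\lim_jT^{-n_j}\psi(x)=\lim_jT^{-n_j}x=y.$$
So $\psi$ fixes every point of the orbit of $y$, which is dense. Thus $\psi$ is the identity and $\varphi\in\langle T\rangle$.

A group acting freely on a nonempty set has at most as many elements as that set. Therefore
$$\#\big(\operatorname{Aut}(X)/\langle T\rangle\big)\le\#\mathcal C\le K(K-1).\qquad∎$$

## 4. Two complements

Neither remark is needed for the Theorem.

**Proper sequences.** Suppose in addition that, for all large $n$, the words $\tau_n(a)$, $a\in A_{n+1}$, end with a common letter. Then all words of $W_{n+1}$ end with a common word of $W_n$. For fixed $m$ and large $n$, the Lemma thus applies with $s=1$, and every bound $K(K-1)$ in the Theorem improves to $K-1$.

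By [DDMP21], an infinite minimal subshift of topological rank $K$ is conjugate to one generated by an everywhere growing sequence of this kind, of alphabet rank at most $K$. So it has at most $K-1$ asymptotic classes, and $\langle T\rangle$ has index at most $K-1$ in its automorphism group. For $K=2$ this is the result of [DDMP21] quoted in the introduction.

**The bound on pasts is optimal, even for minimal subshifts.** Let $K\ge2$, $A_0=\{0,1,\dots,K\}$, and $A_n=\{1,\dots,K\}$ for $n\ge1$. Fix a word $P$ over $\{1,\dots,K\}$ that contains every two-letter word over this alphabet. Define
$$\tau_0(j)=0^{j-1}j,\qquad \sigma(j)=jPj,\qquad \tau_n=\sigma\quad(n\ge1).$$
This sequence is everywhere growing and has alphabet rank $K$. Every word of $W_{n+1}$ contains every word of $W_n$, so the generated subshift $X$ is minimal.

The word $\sigma^n(j)$ is both a prefix and a suffix of $\sigma^{n+1}(j)$. So for $1\le i,j\le K$ the words $\tau_0\sigma^n(i)\,.\,\tau_0\sigma^n(j)$, with the origin at the dot, converge to a two-sided sequence $x^{ij}$. It lies in $X$ because $\sigma^n(ij)$ occurs in $\sigma^{n+1}(1)$.

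For $j<K$, the points $x^{ij}$ and $x^{iK}$ first differ at position $j-1$. After a shift they form a fork whose past ends in $i\,0^{j-1}$. These $K(K-1)$ pasts are all different. Several of them belong to the same asymptotic class, so the example does not show that the bounds on classes or on automorphisms are optimal.

## References

[BDH] M. Barge, B. Diamond, C. Holton, *Asymptotic orbits of primitive substitutions*, Theoret. Comput. Sci. 301 (2003), 439–450.

[C] J. Cassaigne, *Complexité et facteurs spéciaux*, Bull. Belg. Math. Soc. Simon Stevin 4 (1997), 67–88.

[CK] V. Cyr, B. Kra, *The automorphism group of a shift of linear growth: beyond transitivity*, Forum Math. Sigma 3 (2015), e5.

[DDMP16] S. Donoso, F. Durand, A. Maass, S. Petite, *On automorphism groups of low complexity subshifts*, Ergodic Theory Dynam. Systems 36 (2016), 64–95.

[DDMP21] S. Donoso, F. Durand, A. Maass, S. Petite, *Interplay between finite topological rank minimal Cantor systems, S-adic subshifts and their complexity*, Trans. Amer. Math. Soc. 374 (2021), 3453–3489. arXiv:2003.06328.

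[E] B. Espinoza, *Symbolic factors of S-adic subshifts of finite alphabet rank*, Ergodic Theory Dynam. Systems 43 (2023), 1511–1547. arXiv:2008.13689.

[EM] B. Espinoza, A. Maass, *On the automorphism group of minimal S-adic subshifts of finite alphabet rank*, Ergodic Theory Dynam. Systems 42 (2022). arXiv:2008.05996.

[S] J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.
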